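\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{idea}{Main idea}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem_intro}{Theorem}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Common hypercyclicity for separable families\\ of weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a separable family of weighted backward shifts has a residual set of common hypercyclic vectors as soon as its members are mixing at a common rate. No monotonicity, no Lipschitz condition and no bound on the dimension of the family are needed. This answers a question of Costa, Ernst, Mestiri and Mouze. For analytic families of weights of modulus at least one, we show that the common rate is also necessary. We then obtain sharp results of the same kind for upper frequent hypercyclicity and for direct sums.
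\end{abstract}

\section{Introduction}

A vector $x$ of a Fr\'echet space $X$ is \textit{hypercyclic} for an operator $T$ if its orbit $\{T^nx \mid n\geq 0\}$ is dense. It is a \textit{common hypercyclic vector} for a family of operators if this holds for every member of the family. The first uncountable family to be studied consists of the multiples $\lambda B$, $\lambda>1$, of the backward shift. Answering Salas, Abakumov and Gordon proved in \cite{AG} that it has such a vector. Costakis and Sambarino then gave a general criterion for one-parameter families in \cite{CS}.

Weighted shifts have since been the main test case of the theory. Let $(e_n)_{n\geq0}$ be an unconditional basis of the real or complex Fr\'echet space $X$. We call \textit{weight} a sequence $w=(w_n)_{n\geq1}$ of nonzero scalars such that
\[
B_we_0=0,\qquad B_we_n=w_ne_{n-1}\quad(n\geq1)
\]
defines an operator on $X$. We write $W_0=1$ and $W_n=w_1\cdots w_n$, and likewise $V_n=v_1\cdots v_n$ for a weight $v$. The shift $B_w$ is mixing if and only if $e_n/W_n\to0$ (see \cite[Chapter 4]{GP}). The basic result on families of shifts is the following one, quoted in the form given in \cite[Chapter 11]{GP}.

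\begin{theorem_intro}[Bayart - Matheron \cite{BM07}]
Let $(w(\lambda))_{\lambda\in\Lambda}$ be positive weights indexed by an interval. Suppose that each $w_n(\lambda)$ increases with $\lambda$ and that each series $\sum_n e_n/W_n(\lambda)$ converges. Suppose also that, on every compact subinterval, $\log w_n$ is $L_n$-Lipschitz for some constants satisfying $\sum_n(L_1+\cdots+L_n)^{-1}=\infty$. Then the shifts $B_{w(\lambda)}$ have a dense $G_\delta$-set of common hypercyclic vectors.
\end{theorem_intro}

Several parameters are harder to handle. An example of Borichev in \cite{AG} shows that the operators $\lambda B\oplus\mu B$ have no common hypercyclic vector when $(\lambda,\mu)$ ranges over a square. The positive results of Bayart, Costa and Menet \cite{BCM}, of Costa \cite{C} and of Costa, Ernst, Mestiri and Mouze \cite{CEMM} cover the parameter set by small balls, one for each iterate that is used. They therefore have to balance the dimension of this set against the growth of the Lipschitz constants. This leaves out very simple families. In \cite[Section 2]{CEMM} it is asked whether the shifts on $\ell^p$ or $c_0$ given by
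\begin{equation}\label{eq:ab}
W_n=\exp(an^b),\qquad (a,b)\in(0,1]^2,
\end{equation}
have a dense $G_\delta$-set of common hypercyclic vectors. Some segments of this square, such as the diagonal, are treated there.

We will see that, for shifts, the dimension is no obstruction at all. For a nonzero scalar $a$ we put $\kappa(a):=|\Log a|$, where $\Log$ is the principal logarithm. We compare two weights by means of the distance, possibly infinite,
\[
\Delta(w,v):=\sup_{n\geq1}\kappa(w_n/v_n).
\]
On $\ell^p$, $1\leq p<\infty$, and on $c_0$ we have $\|B_w-B_v\|=\|w-v\|_\infty$. For weights that are bounded away from zero, $\Delta$ thus induces the topology of the operator norm.

\begin{definition}
A set $\mathcal W$ of weights has a \textit{common rate} if there are positive numbers $g_n$ such that $g_ne_n\to0$ in $X$ and $1/W_n=O(g_n)$ for each $w\in\mathcal W$. The implied constant may depend on $w$.
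\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a Fr\'echet space with an unconditional basis and let $\mathcal W$ be a set of weights that is separable for $\Delta$ and has a common rate. Then the set of common hypercyclic vectors for $(B_w)_{w\in\mathcal W}$ is residual in $X$.
\end{theorem}

This gives a positive answer for the family \eqref{eq:ab}. It also shows that \textit{all} shifts on $\ell^p$ whose weights converge to a limit of modulus greater than $1$ share a hypercyclic vector. Theorem \ref{thm:main} implies the theorem of Bayart and Matheron when the constants $L_n$ are bounded, but not in general when they are unbounded.

Some hypotheses are unavoidable. The family of all hypercyclic shifts has no common hypercyclic vector \cite[Chapter 7]{BM09}, and Chan and Sanders found a path of shifts without one in \cite{ChS}. In fact neither hypothesis of Theorem \ref{thm:main} can be dropped (Remark \ref{rem:rate} and Example \ref{ex:last}). For weights of modulus at least $1$ we even obtain a characterization. Recall that a set is \textit{analytic} if it is a continuous image of a Polish space or is empty; Borel sets of scalar sequences are analytic.

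\begin{theorem}\label{thm:converse}
Let $X=\ell^p$, $1\leq p<\infty$, or $X=c_0$. Let $\mathcal W$ be a set of weights with $|w_n|\geq1$ for all $n$, which is separable in $\ell^\infty$ and analytic for the product topology. Then the following assertions are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] the set of common hypercyclic vectors for $(B_w)_{w\in\mathcal W}$ is residual;
\item[\textnormal{(ii)}] this set is not meagre;
\item[\textnormal{(iii)}] $\mathcal W$ has a common rate.
\end{itemize}
\end{theorem}

Section 2 contains the category argument and Section 3 the proofs of these two theorems. Applications are given in Section 4. In Sections 5 and 6 we treat upper frequent hypercyclicity and direct sums, where we determine how much the weights are allowed to fluctuate.

\section{A Baire argument for non-compact families}

A vector is \textit{upper frequently hypercyclic} for $T$ if its orbit visits each non-empty open set along a set of integers of positive upper density. The next proposition adapts two known criteria: the one of Saint Raymond for hypercyclicity (see \cite[Chapter 7]{BM09}), and the one of Mestiri \cite[Theorem 1]{M} for upper frequent hypercyclicity, which builds on \cite{BG}. We replace the compactness of the parameter set by equicontinuity and by a bound on the iterates.

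\begin{proposition}\label{prop:baire}
Let $Y$ be a Fr\'echet space, $\mathcal P$ an increasing sequence of seminorms defining its topology, $D$ a countable dense subset and $\mathcal T$ a family of operators on $Y$. Suppose that for every $y\in D$, $\|\cdot\|\in\mathcal P$ and $\varepsilon>0$, the family $\mathcal T$ is a countable union of equicontinuous families $\mathcal S$ with the following property:
\begin{itemize}
\item[\textnormal{(H)}] for any non-empty open set $O$ there are $x\in O$ and $n^*\geq0$ such that
\[
\forall\,T\in\mathcal S,\ \exists\,n\leq n^*,\quad \|T^nx-y\|<\varepsilon.
\]
\end{itemize}
Then the common hypercyclic vectors for $\mathcal T$ form a residual set. The same holds for common upper frequently hypercyclic vectors if \textnormal{(H)} is replaced by:
\begin{itemize}
\item[\textnormal{(U)}] there is $\delta>0$ such that, for any non-empty open set $O$ and any $M\geq1$, there are $x\in O$ and $n^*\geq M$ such that
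\[
\forall\,T\in\mathcal S,\ \exists\,n\in[M,n^*],\quad
\#\{m\leq n\mid\|T^mx-y\|<\varepsilon\}>\delta(n+1).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Fix $y$, $\|\cdot\|$, a rational $\varepsilon>0$, one of the families $\mathcal S$ and, in case (U), an integer $M$. Let $x$ and $n^*$ be as in the hypothesis. By equicontinuity, the set of vectors $h$ with $\|T^mh\|<\varepsilon$ for all $T\in\mathcal S$ and $m\leq n^*$ is a neighbourhood of $0$. So the displayed property holds on a neighbourhood of $x$, with $2\varepsilon$ in place of $\varepsilon$. As $O$ is arbitrary, it holds on a dense open set, with $n^*$ depending on the point.

Let $x$ belong to all of these countably many dense open sets and let $T\in\mathcal T$. Then the orbit of $x$ meets every ball $\{z\mid\|z-y\|<2\varepsilon\}$. In case (U) it does so with upper density at least $\delta$. These balls form a base of the topology, and the Baire category theorem concludes the proof.
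\end{proof}

\begin{notation}
Since the basis of $X$ is unconditional, we can and do choose the seminorms of $\mathcal P$ \textit{solid}: if $x\in X$ and $|x'_n|\leq|x_n|$ for all $n$, then $x'\in X$ and $\|x'\|\leq\|x\|$. In particular, a family of shifts is equicontinuous if its weights satisfy $|w_n|\leq K|v_n|$ for one weight $v$ and one constant $K$. The set $D$ will always consist of finitely supported vectors. We write
\[
y=\sum_{j=0}^Jy_je_j,\qquad A:=\sum_{j=0}^J|y_j|.
\]
We will freely use the relations $\kappa(ab)\leq\kappa(a)+\kappa(b)$, $\kappa(1/a)=\kappa(a)$ and $|a-1|\leq e^{\kappa(a)}-1$.
\end{notation}

\section{Common hypercyclicity criterion for weighted shifts}

As usual in this subject \cite{AG,CS,M}, our vectors are sums of equally spaced blocks. We first compute their orbits.

\begin{lemma}\label{lem:blocks}
Let $v$ be a weight, $N>J$, $n_0\geq1$ and $n_k:=n_0+kN$. Given scalars $c_0,\ldots,c_L$, let
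\begin{equation}\label{eq:z}
z:=\sum_{k=0}^L\sum_{j=0}^Jc_ky_j\frac{V_j}{V_{n_k+j}}\,e_{n_k+j}.
\end{equation}
Let $w$ be any weight and $R_n=R_n(w):=W_n/V_n$. Then
\begin{equation}\label{eq:zw}
z=\sum_{k=0}^L\sum_{j=0}^Jy_jV_j\frac{c_kR_{n_k+j}}{W_{n_k+j}}\,e_{n_k+j}
\end{equation}
and, for $0\leq k\leq L$,
\begin{equation}\label{eq:orbit}
B_w^{n_k}z=\sum_{j=0}^Jy_j\frac{c_kR_{n_k+j}}{R_j}\,e_j
+\sum_{l=1}^{L-k}\sum_{j=0}^Jy_jV_j\frac{c_{k+l}R_{n_{k+l}+j}}{W_{lN+j}}\,e_{lN+j}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:zw} follows from $1/V_n=R_n/W_n$. The operator $B_w^n$ sends $e_m/W_m$ to $e_{m-n}/W_{m-n}$ if $m\geq n$, and to $0$ otherwise. Since $N>J$, the blocks of index less than $k$ are annihilated by $B_w^{n_k}$. This gives \eqref{eq:orbit}.
\end{proof}

\begin{idea}
By \eqref{eq:orbit}, what matters about $w$ at time $n_k$ is essentially the single scalar $R_{n_k}(w)$. We therefore do not attach a set of parameters to each block in advance. If $w$ is close to $v$, then $R_n(w)$ moves slowly with $n$. We let $1/c_k$ start below all the possible values of $|R_{n_0}|$ and move outwards along a spiral, slightly faster than any of the sequences $R_{n_k}(w)$. It must then overtake each of them, and at that moment $c_kR_{n_k}(w)$ is close to $1$. The speed that is needed depends on the target $y$ and on the precision, but not on the open set $O$. This is why separability suffices.
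\end{idea}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:baire}. Fix $y$, $\|\cdot\|$ and $\varepsilon$. The set $\mathcal W$ is the union, over the integers $C\geq1$, of the sets
\[
\mathcal W_C:=\{w\in\mathcal W\mid 1/|W_n|\leq Cg_n\text{ for }n\geq1,\ |W_j|\leq C\text{ for }j\leq J\}.
\]
Fix $C$. Choose an integer $q\geq7$ with $(e^{7/q}-1)\|y\|<\varepsilon/2$ and put $\tau:=q^{-2}$. Then choose $N>J$ such that
\begin{equation}\label{eq:N}
\frac{2e}{\tau}\,C^2A\sup_{m\geq N}\|g_me_m\|<\frac\varepsilon2,
\end{equation}
and put $\eta:=\tau/(2N)$. By separability, $\mathcal W_C$ is a countable union of non-empty sets $\mathcal V$ of $\Delta$-diameter at most $\eta$. The shifts of such a set form an equicontinuous family, and it remains to check that they satisfy (H).

Fix $v\in\mathcal V$. For every $w\in\mathcal V$ we have
\begin{equation}\label{eq:slow}
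\kappa(R_m/R_n)\leq\eta|m-n|\qquad(m,n\geq0).
\end{equation}
Let $\zeta:=e^{2\pi i/q}$ in the complex case. In the real case let $\zeta:=1$; note that all the $R_n$ are then positive, because $\eta<\pi$. For $n_0\geq1$ let $z$ be given by \eqref{eq:z} with
\[
r:=\inf_{w\in\mathcal V}|R_{n_0}(w)|,\qquad c_k:=r^{-1}e^{-\tau k}\zeta^k,\qquad L:=2n_0+q.
\]
Here $r\geq e^{-\eta n_0}$. For $w\in\mathcal V$ put $t_k=t_k(w):=|c_kR_{n_k}|$. It follows from \eqref{eq:slow} that
\begin{equation}\label{eq:t}
1\leq t_0\leq e^{2\eta n_0},\qquad e^{-3\tau/2}\leq\frac{t_{k+1}}{t_k}\leq e^{-\tau/2}.
\end{equation}

We first show that $z\to0$ as $n_0\to\infty$. Choose $u\in\mathcal V$ with $|R_{n_0}(u)|\leq2r$. Then $t_k(u)\leq2e^{-\tau k/2}$, and so $|c_kR_{n_k+j}(u)|\leq4e^{-\tau k/2}$ for $j\leq J$. Formula \eqref{eq:zw}, applied to $u$, gives for every seminorm $\|\cdot\|'$ of $\mathcal P$
\[
\|z\|'\leq4\Big(1+\frac2\tau\Big)C^2A\sup_{m\geq n_0}\|g_me_m\|',
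\]
which tends to $0$.

Now let $w\in\mathcal V$ be arbitrary. Let $k^*$ be the largest index with $t_{k^*}\geq1$. By \eqref{eq:t} we have $k^*\leq4\eta n_0/\tau\leq2n_0$ and
\[
|\log t_k|\leq\tfrac32q\tau\qquad\text{for }k^*\leq k<k^*+q.
\]
One of these $q$ indices $k$ satisfies $|\arg(\zeta^kR_{n_{k^*}})|\leq\pi/q$. For this index, \eqref{eq:slow} gives $|\arg(c_kR_{n_k})|\leq\pi/q+q\tau/2$. Hence
\[
\kappa(c_kR_{n_k})\leq\frac\pi q+2q\tau\leq\frac6q.
\]
Using \eqref{eq:slow} again, we obtain for $j\leq J$
\[
\kappa\Big(\frac{c_kR_{n_k+j}}{R_j}\Big)\leq\frac6q+2J\eta\leq\frac7q.
\]
By solidity, the first sum in \eqref{eq:orbit} is at distance at most $(e^{7/q}-1)\|y\|<\varepsilon/2$ from $y$. For the second sum, \eqref{eq:slow} and \eqref{eq:t} give
\[
|c_{k+l}R_{n_{k+l}+j}|\leq e^{\tau/2}t_{k+l}\leq e^{\tau/2+6/q}e^{-\tau l/2}\leq e\cdot e^{-\tau l/2}.
\]
Since $\sum_{l\geq1}e^{-\tau l/2}\leq2/\tau$, its seminorm is less than $\varepsilon/2$ by \eqref{eq:N}. We have thus found $k\leq L$ with $\|B_w^{n_k}z-y\|<\varepsilon$.

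Finally let $O$ be a non-empty open set and let $x_0\in O$ be finitely supported. For $n_0$ large enough, $x:=x_0+z$ belongs to $O$ and $B_w^{n_0}x_0=0$ for every $w$. So (H) holds with $n^*=n_L$.
\end{proof}

For the converse we need a result from descriptive set theory. A node of a tree on the integers is called \textit{branching} if it has infinitely many immediate successors. A non-empty tree is \textit{superperfect} if each of its nodes extends to a branching node.

\begin{theorem_intro}[Kechris \cite{K}]
Let $E\subset\mathbb N_0^{\mathbb N_0}$ be analytic. Then either there is $h\in\mathbb N_0^{\mathbb N_0}$ such that every $\varphi\in E$ satisfies $\varphi(k)\leq h(k)$ for all large $k$, or $E$ contains all the infinite branches of a superperfect tree.
\end{theorem_intro}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). The first coordinate of $B_w^nx$ is $W_nx_n$, so this sequence is unbounded whenever $x$ is hypercyclic for $B_w$. In particular, for $w\in\mathcal W$, the non-decreasing sequence $(|W_n|)$ tends to infinity. We may then define
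\[
\varphi_w(k):=\min\{n\mid|W_n|>k\}\qquad(k\geq0).
\]
The map $w\mapsto\varphi_w$ is Borel, so that $E:=\{\varphi_w\mid w\in\mathcal W\}$ is analytic.

Suppose that the first case of Kechris' theorem occurs. We may assume that $h$ is strictly increasing. Putting $g_n:=1/k$ for $h(k)\leq n<h(k+1)$, $k\geq1$, and $g_n:=1$ for $n<h(1)$, we obtain a common rate.

It remains to exclude the second case. Let $s$ be a branching node of the tree. For each of its immediate successors $(s,n)$, fix a branching node $s[n]$ extending $(s,n)$, and denote its length by $|s[n]|$. The set
\[
O_s:=\Big\{x\in X\ \Big|\ \sup_{m\geq n}|x_m|<\frac1{|s[n]|}\text{ for some successor }(s,n)\Big\}
\]
is open. It contains all finitely supported vectors, since $n$ can be taken arbitrarily large. So the intersection of the countably many sets $O_s$ is residual. Let $x$ belong to it. Starting from a branching node $s_0$, choose inductively $n_i$ witnessing that $x\in O_{s_i}$, and put $s_{i+1}:=s_i[n_i]$. These nodes determine a branch, which equals $\varphi_w$ for some $w\in\mathcal W$. We have $n_i=\varphi_w(|s_i|)\to\infty$. For $n_i\leq m<n_{i+1}$ we get
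\[
|W_m|\leq|s_{i+1}|\qquad\text{and}\qquad|x_m|<\frac1{|s_{i+1}|}.
\]
Thus $(W_mx_m)$ is bounded and $x$ is not hypercyclic for $B_w$. The common hypercyclic vectors then form a meagre set, contrary to (ii).
\end{proof}

\begin{remark}\label{rem:rate}
Without a common rate there may be no common hypercyclic vector at all. Consider on $\ell^p$ or $c_0$ the separable family of all mixing shifts with $1\leq w_n\leq e^{1/n}$. Given a vector $x$, let $b_n:=\max(0,-\log\sup_{m\geq n}|x_m|)$, which increases to infinity. Put $f_0:=0$ and $f_n:=\min(f_{n-1}+1/n,b_n)$. Then $W_n:=e^{f_n}$ defines a member of the family for which $(W_nx_n)$ is bounded.
\end{remark}

\section{Applications}

On $\ell^p$ and $c_0$ the condition $g_ne_n\to0$ simply means that $g_n\to0$.

\begin{corollary}\label{cor}
Let $X=\ell^p$, $1\leq p<\infty$, or $X=c_0$. Each of the following families has a residual set of common hypercyclic vectors:
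\begin{itemize}
\item[\textnormal{(a)}] any norm-separable family of shifts, each of which satisfies $\inf_n|w_n|>0$ and $\liminf_n|W_n|^{1/n}>1$;
\item[\textnormal{(b)}] any norm-separable family of shifts on $\ell^p$, each of which satisfies $|w_n|\geq1$ for all $n$ and $\sum_n|W_n|^{-p}<\infty$;
\item[\textnormal{(c)}] any norm-continuous family of hypercyclic shifts with $|w_n|\geq1$ for all $n$, indexed by a $\sigma$-compact metric space.
\end{itemize}
\end{corollary}

\begin{proof}
All these families are separable for $\Delta$. In case (a) we take $g_n=1/n$. In case (b) we have $n|W_n|^{-p}\leq\sum_m|W_m|^{-p}$ and we take $g_n=n^{-1/p}$. In case (c) the continuous functions $\lambda\mapsto1/|W_n(\lambda)|$ decrease to $0$. By Dini's theorem they do so uniformly on compact sets. So Theorem \ref{thm:main} applies to each compact set of parameters, and we intersect countably many residual sets.
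\end{proof}

Since the space of convergent sequences is separable, part (a) applies to the family of all shifts whose weights have a limit of modulus greater than $1$. We now come to the question from \cite{CEMM}.

\begin{example}
The weights of the family \eqref{eq:ab} are $w_n=\exp(a(n^b-(n-1)^b))$. They are at least $1$, and they converge to $1$ if $b<1$ and to $e^a$ if $b=1$. So they form a separable set. Moreover $1/W_n=O(1/n)$ for each $(a,b)$. By Theorem \ref{thm:main}, the common hypercyclic vectors form a residual subset of $\ell^p$ or $c_0$. This set is a $G_\delta$-set, as for any strongly continuous family indexed by a $\sigma$-compact space \cite[Chapter 7]{BM09}.
\end{example}

\begin{example}
Let $X=H(\mathbb C)$ and $e_n=z^n$. The weights for which $w_n/n$ has a nonzero limit form a separable set for $\Delta$, with the common rate $g_n=(n!)^{-1/2}$. All the corresponding shifts thus share a hypercyclic entire function. This family contains the nonzero multiples of the differentiation operator.
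\end{example}

\section{Common upper frequent hypercyclicity}

Mestiri showed in \cite{M} that monotone one-parameter families of shifts have common upper frequently hypercyclic vectors when the Lipschitz constant of $\log W_n$ grows logarithmically. This order of growth is essentially optimal for one-parameter families \cite{CEMM}. We show that it can be reached with infinitely many parameters and without monotonicity.

\begin{theorem}\label{thm:ufhc}
Let $X$ be a Fr\'echet space with an unconditional basis and let $\omega$ be a weight. Let $(g_n)$ be positive numbers such that $\sum_ng_ne_n$ converges in $X$. Let $\mathcal W$ be the set of all weights $w$ such that
\[
w_n/\omega_n=1+O(1/n)\qquad\text{and}\qquad1/W_n=O(g_n).
\]
Then the set of common upper frequently hypercyclic vectors for $(B_w)_{w\in\mathcal W}$ is residual in $X$.
\end{theorem}

\begin{proof}
Fix $y$, $\|\cdot\|$ and $\varepsilon$, and choose an integer $q\geq1$ with $(e^{10/q}-1)\|y\|<\varepsilon/2$. The set $\mathcal W$ is a countable union of non-empty sets $\mathcal V$ for which there is $C\geq1$ such that, for all $v,w\in\mathcal V$, $n\geq1$ and $j\leq J$,
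\[
\kappa(w_n/v_n)\leq\frac Cn,\qquad\frac1{|W_n|}\leq Cg_n,\qquad|W_j|\leq C,\qquad\kappa(W_j/V_j)\leq\frac1q.
\]
In the real case we may also require that $w_n/v_n>0$, since $(w_n/\omega_n)$ has only countably many possible sequences of signs. The shifts of such a set form an equicontinuous family. Let us check that they satisfy (U).

Fix $v\in\mathcal V$ and let $\zeta$ be as in the proof of Theorem \ref{thm:main}. Choose $N>J$ such that
\begin{equation}\label{eq:N2}
2C^2A\,\Big\|\sum_{n\geq N}g_ne_n\Big\|<\frac\varepsilon2.
\end{equation}
Put $\theta:=1/(Cq)$ and $\delta:=\theta/(7qN)$. Given $M$, let $n_0\geq\max(M,4Cq^2N)$ and
\[
r:=\inf_{w\in\mathcal V}|R_{n_0}(w)|>0,\qquad c_k:=r^{-1}\Big(\frac{n_0}{n_k}\Big)^{2C}\zeta^k,\qquad t_k:=|c_kR_{n_k}|.
\]
For $w\in\mathcal V$ and $1\leq n\leq n'$ we have $\kappa(R_{n'}/R_n)\leq C\log(n'/n)$. Consequently
\begin{equation}\label{eq:t2}
\Big(\frac{n_k}{n_{k'}}\Big)^{3C}\leq\frac{t_{k'}}{t_k}\leq\Big(\frac{n_k}{n_{k'}}\Big)^{C}\qquad(k\leq k'),
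\end{equation}
and $\kappa(R_{n_k+j}/R_{n_k})\leq CN/n_0\leq1/(4q)$ for $j\leq J$. Moreover $t_0\geq1$, and $t_0$ is bounded on $\mathcal V$. So the first index $k^*$ with $t_{k^*}<1$ is positive and bounded by some $K$ independent of $w$. We choose $L$ with $n_L\geq2n_K$ and define $z$ by \eqref{eq:z}.

Let $u\in\mathcal V$ satisfy $|R_{n_0}(u)|\leq2r$. Then $|c_kR_{n_k+j}(u)|\leq4$ for all $k$ and $j\leq J$. By \eqref{eq:zw}, the coordinates of $z$ are dominated by those of $4C^2A\sum_{n\geq n_0}g_ne_n$. Hence $z\to0$ as $n_0\to\infty$.

Let $w\in\mathcal V$ and $m:=n_{k^*}$. By \eqref{eq:t2} we have $\log t_{k^*}\geq-3CN/n_0\geq-3/(4q)$. There are at least $\theta m/N$ consecutive indices $k$ with $m\leq n_k\leq(1+\theta)m$. Each of them satisfies
\[
-\frac3q-\frac3{4q}\leq\log t_k\leq0\qquad\text{and}\qquad\kappa(R_{n_k}/R_m)\leq\frac1q.
\]
At least $\theta m/(qN)-1\geq\theta m/(2qN)$ of them satisfy in addition $|\arg(\zeta^kR_m)|\leq\pi/q$. For such an index and for $j\leq J$ we get
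\[
\kappa\Big(\frac{c_kR_{n_k+j}}{R_j}\Big)\leq\frac{15}{4q}+\frac{\pi+1}q+\frac1{4q}+\frac1q\leq\frac{10}q.
\]
So the first sum in \eqref{eq:orbit} is at distance less than $\varepsilon/2$ from $y$. In the second sum we have $t_{k+l}\leq1$, whence $|c_{k+l}R_{n_{k+l}+j}|\leq2$. By solidity and \eqref{eq:N2}, its seminorm is less than $\varepsilon/2$. Therefore
\[
\#\{n\leq2m\mid\|B_w^nz-y\|<\varepsilon\}\geq\frac{\theta m}{2qN}>\delta(2m+1).
\]
All the times that we have counted are at least $n_0$, and $M\leq2m\leq2n_K$. Adding to $z$ a finitely supported vector of $O$ and taking $n_0$ large, we obtain (U).
\end{proof}

\begin{example}
On $\ell^p$, consider all the weights with $w_n=1+O(1/n)$ and $1/W_n=O(n^{-\alpha})$ for some $\alpha>1/p$ depending on $w$. Theorem \ref{thm:ufhc} applies with $g_n=n^{-1/p}\log^{-2}(n+1)$. This family contains the weights $((n+1)/n)^\lambda$, $\lambda>1/p$, studied in \cite{M}. The theorem also applies to all the weights with $w_n=2+O(1/n)$.
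\end{example}

The order $1/n$ cannot be improved.

\begin{proposition}
Let $X=\ell^p$ or $X=c_0$, and let $(\sigma_n)$ be a bounded positive sequence with $n\sigma_n\to\infty$. Then the shifts with $2\leq w_n\leq2e^{\sigma_n}$ have no common upper frequently hypercyclic vector.
\end{proposition}

\begin{proof}
Let $x\in X$. For $i\geq1$ put $I_i:=(2^{i-1},2^i]$ and $A_i:=\sum_{n\in I_i}\sigma_n$, so that $A_i\to\infty$. We look for a weight of the form $w_1=2$ and $w_n=2e^{\xi_i\sigma_n}$ for $n\in I_i$, with $\xi_i\in[0,1]$. Let $Y_i(\xi_1,\ldots,\xi_i)$ be the proportion of integers $n\in I_i$ with $|W_nx_n-1|<1/2$, and let $\Phi_i:=\int_0^1Y_i\,d\xi_i$.

For $n\in I_{i+1}$, the number $\log W_n$ is an affine function of $\xi_i$ with slope $A_i$. The inequality $|W_nx_n-1|<1/2$ confines it to an interval of length $\log3<2$. Hence $\int_0^1\Phi_{i+1}\,d\xi_i\leq2/A_i$ for all $\xi_1,\ldots,\xi_{i-1}$. By Markov's inequality we can choose the $\xi_i$ one after the other so that
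\[
Y_i\leq3\Phi_i\qquad\text{and}\qquad\Phi_{i+1}\leq6/A_i.
\]
Then $Y_{i+1}\leq18/A_i\to0$. So the orbit of $x$ under $B_w$ visits the open set $\{z\mid|z_0-1|<1/2\}$ with density zero.
\end{proof}

\section{Direct sums of weighted shifts}

For a direct sum of $d$ shifts there are $d$ scalars to be caught simultaneously. This is a search problem for a moving target in $\mathbb R^d$. For the negative part of the following result we use a volume argument, in the spirit of the isoperimetric bounds known for search games on grids (see \cite{BKNS}).

\begin{theorem}\label{thm:sums}
Let $X=\ell^p$, $1\leq p<\infty$, or $X=c_0$. Let $d\geq1$ and $\rho>1$. Let $(\sigma_n)$ be a positive non-increasing sequence and $F(n):=\sigma_1+\cdots+\sigma_n$. Consider all the operators
\[
B_{w^1}\oplus\cdots\oplus B_{w^d}\quad\text{on }X^d,\qquad\text{where }\rho\leq w_n^i\leq\rho e^{\sigma_n}\text{ for all }i,n.
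\]
They have a common hypercyclic vector if and only if
\begin{equation}\label{eq:threshold}
\liminf_{n\to\infty}\sigma_nF(n)^{d-1}=0.
\end{equation}
In this case the set of such vectors is residual.
\end{theorem}

\begin{proof}
We describe a member $T$ of the family by the path $H_n:=(\log(W_n^i/\rho^n))_{i\leq d}$. The paths that occur are exactly those with $H_0=0$ and $H_n-H_{n-1}\in[0,\sigma_n]^d$. We equip $X^d$ and $\mathbb R^d$ with the maximum norms.

Suppose first that \eqref{eq:threshold} fails, so that $c:=\inf_n\sigma_nF(n)^{d-1}>0$. Choose $0<\varepsilon\leq1/2$ with $(3\varepsilon)^d\leq2^{-d}c$. Let $x=(x^1,\ldots,x^d)\in X^d$. The open set
\[
Q_n:=\{h\in\mathbb R^d\mid|\rho^ne^{h^i}x_n^i-1|<\varepsilon\text{ for all }i\}
\]
lies in a cube of side $\log\frac{1+\varepsilon}{1-\varepsilon}\leq3\varepsilon$. Define compact sets by
\[
E_0:=\{0\},\qquad E_n:=(E_{n-1}+[0,\sigma_n]^d)\setminus Q_n.
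\]
We claim that $E_n$ is non-empty and has volume $|E_n|\geq(F(n)/2)^d$. Assume this for $n-1$. The Brunn--Minkowski inequality $|E+E'|^{1/d}\geq|E|^{1/d}+|E'|^{1/d}$, valid for non-empty compact sets, gives
\[
|E_{n-1}+[0,\sigma_n]^d|\geq\Big(\frac{F(n)+\sigma_n}2\Big)^d\geq\Big(\frac{F(n)}2\Big)^d+2^{-d}c.
\]
Since $|Q_n|\leq2^{-d}c$, the claim follows. So for every $n$ some path avoids $Q_1,\ldots,Q_n$ at the respective times $1,\ldots,n$. By compactness of $\prod_n[0,\sigma_n]^d$, some path satisfies $H_n\notin Q_n$ for all $n\geq1$. For the corresponding operator $T$, no vector $T^nx$, $n\geq1$, belongs to the open set $\{z\mid|z_0^i-1|<\varepsilon\text{ for all }i\}$. Hence $x$ is not hypercyclic for $T$.

Suppose now that \eqref{eq:threshold} holds. The family is norm-bounded, so we only have to check (H). Fix $\varepsilon>0$ and $y=(y^1,\ldots,y^d)$, with each $y^i$ supported in $\{0,\ldots,J\}$. Choose $0<\tau<1$ and $N>J$ such that
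\[
(e^{3\tau}-1)\|y\|<\frac\varepsilon2\qquad\text{and}\qquad\|y\|\sum_{l\geq1}e^{3+2l}\rho^{-lN}<\frac\varepsilon2.
\]
Split the family into finitely many parts on which each of $H_0,\ldots,H_J$ varies by at most $\tau$. Fix one part $\mathcal S$, and let $(G_n)$ be the path of one of its members.

Put $m:=\lceil2F(n_0)/\tau\rceil$. As $F\geq\sigma_1$, we have $m+1=O(F(n_0))$. By \eqref{eq:threshold} there are thus arbitrarily large $n_0$ such that
\begin{equation}\label{eq:layer}
(m+1)^{d-1}N\sigma_{n_0}\leq\tau/2.
\end{equation}
Going back and forth, we enumerate the grid $\{0,\tau,\ldots,m\tau\}^d$ as $h_0,\ldots,h_L$, in such a way that consecutive points are at distance $\tau$ and the last coordinate never decreases. We call \textit{layer} $s$ the set of points with last coordinate $s\tau$. With $n_k:=n_0+kN$, we define
\[
z^i:=\sum_{k=0}^L\sum_{j=0}^Jy_j^i\,\rho^{-n_k}\exp(G_j^i-h_k^i)\,e_{n_k+j}.
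\]
Then $\|z\|\leq e^{F(J)}\|y\|\sum_k\rho^{-n_k}$, which tends to $0$ as $n_0\to\infty$.

Let $T\in\mathcal S$ have the path $(H_n)$. Denote by $P_s$ the value of $H_{n_k}$ at the first index $k$ of layer $s$. By \eqref{eq:layer}, each coordinate of the path increases by at most $\tau/2$ while one layer is traversed. So all the points $P_s$ belong to $[0,F(n_0)+m\tau/2]^d\subset[0,m\tau]^d$. Let $s$ be the smallest index such that the last coordinate of $P_s$ is at most $s\tau$. This coordinate is then at least $(s-1)\tau$, because it is non-negative and non-decreasing in $s$. Hence some point $h_k$ of layer $s$ is within $\tau$ of $P_s$, and therefore
\[
\|H_{n_k}-h_k\|\leq3\tau/2.
\]
The $i$-th component of $T^{n_k}z$ equals
\[
\sum_{l=0}^{L-k}\sum_{j=0}^Jy_j^i\,\rho^{-lN}\exp\big(G_j^i-H_{lN+j}^i+H_{n_{k+l}+j}^i-h_{k+l}^i\big)\,e_{lN+j}.
\]
By \eqref{eq:layer} we have $N\sigma_{n_0}\leq\tau/2$. So for $l=0$ the exponent has modulus at most $\tau+3\tau/2+\tau/2=3\tau$. For $l\geq1$ we use $H_{lN+j}^i\geq H_j^i$ and $h_{k+l}^i\geq h_k^i-l\tau$ to bound it from above by
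\[
\tau+\frac{3\tau}2+\frac{(l+1)\tau}2+l\tau\leq3+2l.
\]
The choice of $\tau$ and $N$ gives $\|T^{n_k}z-y\|<\varepsilon$. Adding a finitely supported vector as before, we obtain (H), and Proposition \ref{prop:baire} ends the proof.
\end{proof}

\begin{example}\label{ex:last}
Let $\sigma_n=n^{b-1}$ with $0<b\leq1$. Then \eqref{eq:threshold} holds exactly when $b<1/d$. For the $d$-parameter direct sums with $W_n^i=\exp(a_in^b)$, where $(a_i)$ ranges over a cube, the threshold is $b\leq1/d$ by \cite{BCM} and \cite{C}. So the critical exponent is the same for our infinite-dimensional families, but it is no longer attained. For $d=b=1$ we obtain a family with the common rate $\rho^{-n}$ and without common hypercyclic vectors. Hence separability cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} E. Abakumov and J. Gordon, \textit{Common hypercyclic vectors for multiples of backward shift}, J. Funct. Anal. 200 (2003), 494--504.

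\bibitem{BCM} F. Bayart, F. Costa Jr. and Q. Menet, \textit{Common hypercyclic vectors and dimension of the parameter set}, Indiana Univ. Math. J. 71 (2022), 1763--1795.

\bibitem{BM07} F. Bayart and \'E. Matheron, \textit{How to get common universal vectors}, Indiana Univ. Math. J. 56 (2007), 553--580.

\bibitem{BM09} F. Bayart and \'E. Matheron, \textit{Dynamics of Linear Operators}, Cambridge University Press, 2009.

\bibitem{BG} A. Bonilla and K.-G. Grosse-Erdmann, \textit{Upper frequent hypercyclicity and related notions}, Rev. Mat. Complut. 31 (2018), 673--711.

\bibitem{BKNS} P. Brass, K. D. Kim, H.-S. Na and C.-S. Shin, \textit{Escaping offline searchers and isoperimetric theorems}, Comput. Geom. 42 (2009), 119--126.

\bibitem{ChS} K. C. Chan and R. Sanders, \textit{Two criteria for a path of operators to have common hypercyclic vectors}, J. Operator Theory 61 (2009), 191--223.

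\bibitem{C} F. Costa Jr., \textit{Self-similar fractals and common hypercyclicity}, J. Funct. Anal. 287 (2024).

\bibitem{CEMM} F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, \textit{Existence and non-existence in common hypercyclicity and its frequent variants}, arXiv:2609.19219 (2026).

\bibitem{CS} G. Costakis and M. Sambarino, \textit{Genericity of wild holomorphic functions and common hypercyclic vectors}, Adv. Math. 182 (2004), 278--306.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris Manguillot, \textit{Linear Chaos}, Springer, 2011.

\bibitem{K} A. S. Kechris, \textit{On a notion of smallness for subsets of the Baire space}, Trans. Amer. Math. Soc. 229 (1977), 191--207.

\bibitem{M} M. Mestiri, \textit{Common upper frequent hypercyclicity}, Studia Math. 249 (2019), 1--18.

\end{thebibliography}

\end{document}
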